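\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\CX}{\mathrm{CX}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Dense full-distance design of tailored surface code and XZZX code on heavy-hexagon structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tailored surface code and the XZZX code protect a logical qubit against errors biased toward $Z$. Their first implementation on the heavy-hexagon structure used about $10d^2$ qubits at distance $d$, and the smallest later full-distance designs for this structure use about $2.5d^2$. In this study, we go below that value by sliding the data qubits back and forth past fixed syndrome qubits. For every integer $n\ge1$, we give an explicit measurement circuit with at most $\frac54(1+\frac1n)d^2+7d$ qubits. One round takes at most $8n+6$ layers and fewer than $7d^2$ two-qubit gates. For example, $\frac53d^2+O(d)$ qubits suffice with 27 layers, which is asymptotically fewer qubits than the usual square-lattice circuit needs. We prove that the circuit distance is exactly $d$, and we prove an explicit positive lower bound on the threshold for every bias. Finally, we show that full distance and a threshold can be kept with $(1+\epsilon)d^2+O(d)$ qubits and $O(1/\epsilon)$ layers per round. Because the codes themselves contain $d^2$ qubits, the limiting coefficient 1 is optimal for them.
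\end{abstract}
\maketitle

\section{Introduction}

Quantum algorithms for factoring and searching \cite{shor,grover} need operations far more reliable than those of present hardware. The surface code supplies this reliability through repeated local parity measurements \cite{dklp}. When dephasing is the main error, it is advantageous to change the basis of the data qubits. This gives the tailored surface code \cite{tuckett18,tuckett19} and the XZZX code \cite{xzzx}.

Many IBM processors have a heavy-hexagon structure, in which each qubit has only two or three neighbors \cite{chamberland}. Kim, Kang and Kwon \cite{kkk} implemented both codes on this structure, with six flag qubits for each bulk stabilizer. Their simulations gave thresholds between $0.21\%$ and $0.33\%$, depending on the code and the bias. Their layout uses 61 qubits at distance 3 and about $10d^2$ qubits at distance $d$.

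The qubit number has since been reduced in two ways. Folding the stabilizers gives a surface code on about $5d^2$ qubits \cite{mcewen,benito,vezvaee}. Folding the rotated code instead gives about $2.5d^2$ qubits, but the distance in one basis falls to $\lceil d/2\rceil$ \cite{kimkwon}. The second way is to change the code. The heavy-hexagon code uses $(5d^2-2d-1)/2$ qubits and has no threshold in one basis \cite{chamberland}. The recent dynamic compass code has numerically observed thresholds in both bases on this layout \cite{zen,lee,mclauchlan}. To our knowledge, $2.5$ is the smallest coefficient reached so far for one logical qubit with full distance on the heavy-hexagon structure. On other structures, the usual square-lattice circuit has coefficient 2 and the diamond circuit has coefficient $1.5$ \cite{debroy}. Savings from storing several logical qubits together \cite{hetenyi,low} are a separate matter, which we do not consider.

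It is therefore natural to ask how many qubits the low connectivity really costs. In this study, we show that it costs an arbitrarily small fraction of the code size. We first construct explicit circuits with coefficients $5/2,\ 15/8,\ 5/3,\ldots$, decreasing to $5/4$. The number of two-qubit gates is the same throughout this family. We then give a second family whose coefficient approaches 1. All these circuits measure the stabilizers of the surface code, the tailored surface code or the XZZX code in a depth independent of $d$. All have circuit distance $d$ and a threshold. Our improvement is in the qubit number. We perform no simulation, and we do not claim a higher threshold than the numerical values of Refs.~\cite{kkk,benito}.

Several ingredients are known. We move qubits by one-bit teleportation \cite{zhou}. Merging a move with a gate of a parity check is the idea of walking circuits \cite{mcewen}. It also appears in directional codes \cite{geher} and in Floquet circuits on the heavy-hexagon structure \cite{westerheim}. Rows of qubits slide past each other in shuttling architectures \cite{siegel}. Sato and Suzuki \cite{sato} traded ancillas for depth with a scheduling algorithm, which they tested on a square grid with $O(d)$ ancillas. The safe orientation of hook errors is that of Ref.~\cite{tomita}, and our threshold proof is a variant of the path counting in Refs.~\cite{dklp,fowler}. The new contributions are the heavy-hexagon layouts and schedules, together with their guarantees.

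We first describe the positions of the qubits and the measurement circuits. Next, we state the error model. We then derive the distance, the threshold and the qubit number. The appendices contain a count of error locations and the second family of circuits.

\section{Result}

\subsection{Tailored surface code \& XZZX code measurement circuit}

We begin with the rotated surface code of odd distance $d\ge3$, and change the basis afterwards. The data qubits are labeled $(r,j)$, with row $r$ and column $j$ in $\{1,\ldots,d\}$. For $0\le r,j\le d$, the \emph{plaquette} $[r,j]$ consists of the data qubits that lie in rows $r,r+1$ and columns $j,j+1$. It carries
\begin{equation}
\begin{array}{ll}
\text{an $X$ stabilizer} & \text{if $r+j$ is even and } 1\le j\le d-1,\\
\text{a $Z$ stabilizer} & \text{if $r+j$ is odd and } 1\le r\le d-1.
\end{array}
\end{equation}
The remaining boundary plaquettes carry no stabilizer. There are $d^2-1$ stabilizers. The product of $Z$ along any row is a logical $Z$, and the product of $X$ along any column is a logical $X$.

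In one \emph{layer}, each qubit takes part in at most one operation. An operation is a two-qubit gate between neighbors, a measurement, a reset, or a measurement followed by a reset. Single-qubit gates are placed between layers. A \emph{round} measures every stabilizer once.

\subsubsection{Heavy-hexagon architecture}

The heavy-hexagon structure consists of horizontal lines of qubits. The sites of each line are numbered by an integer $x$, and consecutive sites are neighbors. Lines $r$ and $r+1$ are joined through a \emph{bridge} qubit at every
\begin{equation}
x\equiv 2r \pmod 4 .
\label{eq:bridge}
\end{equation}
We store code row $r$ on line $r$ and use the bridges as syndrome qubits.

Fix an integer $n\ge1$. On every line, leave a \emph{vacancy} at each of the odd sites
\begin{equation}
u_i=2\left\lfloor \frac{i(n+1)}2\right\rfloor-1,\qquad i\in\mathbb Z .
\label{eq:vacancy}
\end{equation}
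Number the other sites in increasing order as $x_j$, with $x_0=0$, and put column $j$ at $x_j$. On average, there is one vacancy for every $n$ columns. Columns outside $\{1,\ldots,d\}$ serve only to describe the pattern, and all operations on them are omitted.

In one \emph{step}, every vacancy changes places with the column on its left. All vacancies have positions of the same parity, so no two are ever adjacent and the step is well defined. A \emph{hop} consists of two steps. When a hop takes a vacancy from $x+1$ to $x-1$, we say that it \emph{visits} the even site $x$. During the visit, some column $j+1$ leaves $x$, and then column $j$ arrives at $x$. For $n=3$, the first two hops are as follows, where $\circ$ is a vacancy:
\[
\begin{array}{l|ccccccccc}
\text{site }x&0&1&2&3&4&5&6&7&8\\ \hline
\text{start}&0&1&2&\circ&3&4&5&\circ&6\\
\text{after hop 1}&0&\circ&1&2&3&\circ&4&5&6\\
\text{after hop 2}&-1&0&1&\circ&2&3&4&\circ&5
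\end{array}
\]
A forward round consists of $2n$ hops. A backward round undoes these steps in reverse order, so that column $j$ leaves and column $j+1$ arrives in each visit. Forward and backward rounds alternate.

\begin{lemma}\label{lem:cover}
In a round, every column moves by exactly four sites. For every $r$ and $j$, exactly one visit exchanges columns $j$ and $j+1$ at a site satisfying Eq.~\eqref{eq:bridge}.
\end{lemma}
\begin{proof}
It suffices to consider a forward round. Vacancy $i$ starts between columns $c_i-1$ and $c_i$, where
\begin{equation}
c_i=u_i-i+1\in\{in-1,\,in\},\qquad c_{i+2}=c_i+2n .
\label{eq:ci}
\end{equation}
In $4n$ steps it passes the columns $c_i-1,\ldots,c_i-4n$. Thus each column is passed twice by vacancies with even $i$ and twice by vacancies with odd $i$.

Column $j+1$ therefore leaves the four consecutive sites $x_{j+1},\ldots,x_{j+1}+3$. Exactly one of them is congruent to $2r$ modulo 4. A column leaves an even site precisely when that site is visited, and column $j$ then replaces it.
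\end{proof}

Hence each plaquette passes a bridge between its two rows once per round, and we measure its stabilizer during that visit. Every move of a data qubit belongs to exactly one of the four plaquettes containing it.

\subsubsection{Measurement circuit of surface code}

Consider the visit that belongs to a plaquette. In one of its rows, let $A$ be the leaving data qubit and $B$ the arriving one. Let $v$ be the visited site, $o$ the vacant neighbor to which $A$ goes, and $e$ the neighbor from which $B$ comes. Primes denote the corresponding objects in the other row, and $b$ is the bridge. We call the circuit of this visit a \emph{gadget}.

The bridge is reset to $\ket0$, both rows execute Table~\ref{tab:circuit}, and the bridge is measured in the $Z$ basis with result $\beta$. Odd rows run one layer later than even rows, and we take the even row as the unprimed one.

\begin{table}[ht]
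\caption{Operations in one row of a gadget. $\CX_{a\to c}$ is a CNOT with control $a$ and target $c$.}
\label{tab:circuit}
\begin{tabular}{c|l|l}
\hline
time & $X$ gadget & $Z$ gadget\\ \hline
0 & reset $o$ to $\ket+$ & reset $o$ to $\ket+$; $\CX_{v\to b}$\\
1 & $\CX_{o\to v}$ & $\CX_{o\to v}$\\
2 & $\CX_{v\to b}$ & measure $Z_v$ (result $s$), reset $v$ to $\ket0$\\
3 & $\CX_{e\to v}$ & $\CX_{e\to v}$\\
4 & measure $X_e$ (result $\mu$) & measure $X_e$ (result $\mu$); $\CX_{v\to b}$\\ \hline
\end{tabular}
\end{table}

At the boundary we use the following rules. A weight-two $X$ stabilizer uses one row of the $X$ gadget without the bridge. A weight-two $Z$ stabilizer uses the $Z$ gadget without the operations of the absent column. In that gadget, the operations up to the measurement of $v$ belong to $A$, and those from the reset of $v$ onward belong to $B$. A plaquette without a stabilizer uses the $Z$ gadget without the bridge and without the operations of absent qubits.

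\begin{lemma}\label{lem:gadget}
Up to known Pauli operators, each gadget moves $A$ to $o$ and $B$ to $v$, and projectively measures the stabilizer of its plaquette, if there is one.
\end{lemma}
\begin{proof}
Let $\ket{\mu_X}$ be the eigenstate of $X$ with eigenvalue $(-1)^\mu$. For bits $a$ and $s$,
\begin{align}
\CX_{o\to v}\ket+_o\ket a_v&=\frac1{\sqrt2}\sum_{s=0}^1\ket{a\oplus s}_o\ket s_v ,\label{eq:out}\\
\bra{\mu_X}_e\,\CX_{e\to v}\ket a_e\ket s_v&=\frac1{\sqrt2}(-1)^{\mu s}Z^\mu\ket{a\oplus s}_v .\label{eq:in}
\end{align}
In the $Z$ gadget, Eq.~\eqref{eq:out} shows that $A$ is teleported with the byproduct $X_A^s$. Equation~\eqref{eq:in}, with $v$ in $\ket0$, shows that $B$ is teleported with the byproduct $Z_B^\mu$. The bridge receives CNOTs from $A,A',B,B'$ in this order. Hence $\beta$ is the result of measuring $Z_AZ_{A'}Z_BZ_{B'}$.

In the $X$ gadget, the bits $s$ and $s'$ are not measured separately. The bridge reveals only $\beta=s\oplus s'$. By Eqs.~\eqref{eq:out} and \eqref{eq:in}, the operator applied to the data is proportional to
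\begin{align}
&Z_B^\mu Z_{B'}^{\mu'}\sum_{s\oplus s'=\beta}(-1)^{\mu s+\mu's'}(X_AX_B)^s(X_{A'}X_{B'})^{s'}\nonumber\\
&\qquad=\pm Z_B^\mu Z_{B'}^{\mu'}(X_{A'}X_{B'})^\beta\left[1+(-1)^{\mu+\mu'}X_AX_BX_{A'}X_{B'}\right].
\label{eq:kraus}
\end{align}
This is a measurement of the $X$ stabilizer with result $\mu\oplus\mu'$. For one row without a bridge, the sum over $s$ gives $Z_B^\mu[1+(-1)^\mu X_AX_B]$. The other boundary gadgets consist of the teleportations and parity gates already described.
\end{proof}

The byproducts are tracked in software. In the analysis we may regard them as corrected immediately after each gadget, according to the recorded results.

The two gadgets differ for a reason. The $Z$ gadget collects its parity column by column, whereas the $X$ gadget first combines the two qubits within each row. We will see that this keeps the correlated errors of both types perpendicular to the corresponding logical operators.

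It remains to schedule the hops. If a hop starts at layer $\tau$, time $k$ of Table~\ref{tab:circuit} is executed in row $r$ at layer $\tau+k+(r\bmod2)$. The bridge of an $X$ gadget is reset at $\tau+1$ and measured at $\tau+4$. The bridge of a $Z$ gadget is reset at $\tau-1$ and measured at $\tau+6$. Within a round, hops start 5 layers apart for $n\le2$ and 4 layers apart for $n\ge3$. The next round starts 7 layers after the start of the last hop. No conflicts occur, for the following reasons.
\begin{enumerate}
\item Within one hop, a site may be $o$ for one gadget and $e$ for another. It is then used at the distinct times $0,1$ and $3,4$.
\item With spacing 5, successive hops occupy disjoint layers on each line. Successive plaquettes at a bridge have opposite types. If they occur in successive hops, the measurement of the bridge falls in the layer of its next reset, and the two are combined.
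\item With spacing 4, the vacancies are at least four sites apart. An even site and its bridge are thus reused no sooner than 8 layers later. The only overlap on a site is the measurement of $e$ with its reset as the next $o$, and these are combined.
\item With spacing 7, the only possible overlap is the measurement of a bridge with its next reset.
\end{enumerate}
The number of layers per round is therefore
\begin{equation}
L=12\quad(n=1),\qquad L=22\quad(n=2),\qquad L=8n+3\quad(n\ge3).
\label{eq:L}
\end{equation}

\subsubsection{Measurement circuits of tailored surface code and XZZX code}

Let data qubit $Q$ be stored in a basis rotated by a single-qubit Clifford operator $C_Q$. For the tailored surface code, every $C_Q$ maps $X\mapsto X$ and $Z\mapsto Y$. The stabilizers become $XXXX$ and $YYYY$. For the XZZX code, $C_{(r,j)}$ is the Hadamard operator when $r+j$ is odd, and the identity otherwise. Every bulk stabilizer then becomes
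\begin{equation}
X_{(r,j)}Z_{(r,j+1)}Z_{(r+1,j)}X_{(r+1,j+1)} .
\end{equation}

In the circuit, we apply $C_Q^{-1}$ where $Q$ enters a CNOT and $C_Q$ where it leaves. Qubit $A$ enters $\CX_{o\to v}$ on $v$ and leaves on $o$. Qubit $B$ enters $\CX_{e\to v}$ on $e$ and leaves on $v$. Each resulting gate is a CNOT up to single-qubit Clifford operators. The layout and the schedule are unchanged, and a waiting data qubit is always in the basis of the chosen code.

\subsection{Physical qubit error model}

We use the biased channel of Ref.~\cite{kkk},
\begin{equation}
p_X=p_Y=\frac p{2(\eta+1)},\qquad p_Z=\frac{p\eta}{\eta+1}.
\label{eq:bias}
\end{equation}
It interpolates between depolarization at $\eta=1/2$ and pure dephasing at $\eta=\infty$. Faults occur independently at the following locations.
\begin{enumerate}
\item After a two-qubit gate, each of the 15 nontrivial Pauli operators occurs with probability $p/15$.
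\item A reset produces the orthogonal state with probability at most $p$.
\item A measurement reports the wrong result with probability at most $p$.
\item Between any two consecutive layers, every qubit in use undergoes the channel \eqref{eq:bias}. A qubit is in use if it holds data or is between its reset and its measurement. We call such a location a \emph{gap}.
\end{enumerate}
The gaps describe both idling and single-qubit gates, so the depth of the circuit is fully charged.

For a fixed stabilizer, add over its qubits the probability that one gap produces an anticommuting error. This sum is at most $\kappa p$, where
\begin{equation}
\kappa=2+\frac1{\eta+1}\quad\text{(XZZX code)},\qquad
\kappa=4-\frac2{\eta+1}\quad\text{(surface and tailored codes, $\eta\ge\tfrac12$)}.
\label{eq:kappa}
\end{equation}
Here the operators $C_Q^{\pm1}$ are counted as part of the two-qubit gates. If they are separate noisy gates, at most one is needed in each gap, and everything below holds with $\kappa=4$. In either case, undoing the basis change only permutes the Pauli errors at each location. We can therefore give all proofs in the basis of the surface code.

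\subsection{Analytical results}

The memory starts in a code state and runs $T$ noisy rounds, followed by one ideal round. For a stabilizer $f$ and $1\le t\le T+1$, the \emph{detector} $(f,t)$ is the sum modulo 2 of its results in rounds $t-1$ and $t$. The result in round 0 is defined as 0. The \emph{circuit distance} is the least number of faults that cause a logical error without flipping any detector.

\subsubsection{Error propagation and circuit distance}

The gadgets overlap in time, but they can be analyzed one after another. Each reset starts a new wire, so different gadgets are connected only through data qubits. In a forward round, order the gadgets by increasing visited site $x$, and by time when $x$ is equal. In a backward round, use decreasing $x$. Every data qubit meets its gadgets in this order. The circuit is thus equal to the sequence of its gadgets, each of which is described by Lemma~\ref{lem:gadget}.

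Write each fault as the product of an $X$ part and a $Z$ part. A wrong measurement result is a Pauli error just before the measurement, because the measured wire is discarded. The effects of Pauli faults combine linearly, so we treat the parts separately.

\begin{lemma}\label{lem:fault}
The $X$ part of any single fault is trivial or equivalent to one of the following:
\begin{enumerate}
\item[(a)] a flip of one $Z$ stabilizer result;
\item[(b)] $X$ on one data qubit between two gadgets of the sequence;
\item[(c)] $X$ on the two qubits in one row of a weight-four $X$ stabilizer, just after its gadget.
\end{enumerate}
The same holds for the $Z$ part, with $X$ and $Z$ exchanged and ``row'' replaced by ``column''.
\end{lemma}

\begin{table}[ht]
\caption{Possible nontrivial effects of a fault in a gadget, up to the stabilizer being measured. ``Flip'' means a wrong stabilizer result. A one-qubit error acts just before or just after the gadget. The primed row is analogous. Gaps on wires that hold data are not listed.}
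\label{tab:fault}
\begin{tabular}{l|l|l}
\hline
location & $X$ part & $Z$ part\\ \hline
\multicolumn{3}{c}{both gadgets}\\ \hline
reset of $o$ and the next gap & none & $Z_A$\\
measurement of $e$ and the previous gap & none & $Z_B$\\ \hline
\multicolumn{3}{c}{$X$ gadget}\\ \hline
$\CX_{o\to v}$ & $X_A$ & $Z_A$ or flip\\
gap on $v$ between times 1 and 2 & $X_A$ & flip\\
$\CX_{v\to b}$ & $X_A$, $X_B$ or $X_AX_B$ & flip\\
gap on $v$ between times 2 and 3 & $X_B$ & flip\\
$\CX_{e\to v}$ & $X_B$ & $Z_B$ or flip\\
reset, 3 gaps and measurement of $b$ & $X_AX_B$ & flip (middle gap only)\\ \hline
\multicolumn{3}{c}{$Z$ gadget}\\ \hline
$\CX_{o\to v}$ & $X_A$ & $Z_A$\\
measurement of $v$ and the previous gap & $X_A$ & none\\
reset of $v$ and the next gap & $X_B$ & none\\
$\CX_{e\to v}$ & $X_B$ & $Z_B$\\
CNOT from data qubit $Q$ to $b$ & $X_Q$ or flip & one $Z$, or $Z_BZ_{B'}$\\
reset, 7 gaps and measurement of $b$ & flip & one $Z$, or $Z_BZ_{B'}$ (5 inner gaps only)\\ \hline
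\end{tabular}
\end{table}

\begin{proof}
A fault on a wire holding data has form (b). We verify Table~\ref{tab:fault} for the other locations.

In the $Z$ gadget, a fault in a teleportation affects only the teleported qubit. An $X$ error on $b$ flips the result. The error $X_QX_b$ after the CNOT from $Q$ equals $X_Q$ before it. A $Z$ error on $b$ spreads to the controls of the later CNOTs. Together with a possible error on the current control, it therefore gives $Z$ on a final segment of the list $A,A',B,B'$. Up to the stabilizer, these segments are $1$, $Z_{B'}$, $Z_BZ_{B'}$ and $Z_A$.

In the $X$ gadget, first consider $X$ errors. After time 1, $X_o$ is $X_A$. The error $X_b$ changes $\beta$. By Eq.~\eqref{eq:kraus} it leaves $X_{A'}X_{B'}$, which is equivalent to $X_AX_B$. After time 2, $X_v$ becomes $X_B$. Between times 1 and 2 it also changes $\beta$, so it is equivalent to $X_A$. An $X$ error on the freshly reset $o$, or on $e$ after time 3, has no effect.

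Next consider $Z$ errors in the $X$ gadget. The error $Z_o$ is $Z_A$ after the gadget. After time 3, $Z_v$ is $Z_B$ after the gadget. After time 3, $Z_e$ changes $\mu$, which flips the result and leaves $Z_B$. This is the same as $Z_B$ before the gadget. Between times 1 and 3, $Z_v$ propagates to $Z_vZ_e$, so only a flip remains. In particular, $Z_oZ_v$ after time 1 is $Z_A$ before the gadget. Finally, $Z_b$ matters only between the two bridge gates, where it produces $Z_{v'}$ and hence a flip.

Multiplying these effects for the two qubits of each gate gives the table. The boundary gadgets are checked in the same way, and two-qubit errors in them equal the measured stabilizer.
\end{proof}

\begin{theorem}\label{thm:main}
For every $n\ge1$ and odd $d\ge3$, the circuit implements the surface code, tailored surface code or XZZX code on
\begin{equation}
N\le\frac54\left(1+\frac1n\right)d^2+7d
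\end{equation}
qubits of the heavy-hexagon structure. A round has $7d^2-4d+1$ two-qubit gates and the depth \eqref{eq:L}. The circuit distance is $d$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:cover} and \ref{lem:gadget}, a round measures every stabilizer once and uses only the sites $x_1\le x\le x_d+4$. By Eq.~\eqref{eq:ci}, at most $(d+1)/n$ vacancies lie between columns 1 and $d$. Each line thus has
\[
W=x_d-x_1+5\le(1+1/n)d+5
\]
sites. Two adjacent lines are joined by at most $(W+3)/4$ bridges. Hence $N\le\frac54dW+\frac34d$, which gives the stated bound.

The moves use $4d^2$ gates. The bridges use $2d(d-1)$ gates for the $Z$ stabilizers, and two gates for each of the $(d-1)^2/2$ weight-four $X$ stabilizers. The total is $7d^2-4d+1$.

Suppose that fewer than $d$ faults occur and no detector is flipped. The final ideal syndrome is then trivial, so the remaining data error commutes with all stabilizers. By Lemma~\ref{lem:fault}, up to stabilizers, each fault contributes $X$ errors in at most one row and $Z$ errors in at most one column. Some row therefore has no $X$ error, and some column has no $Z$ error. The data error commutes with the logical $Z$ on that row and the logical $X$ on that column, so it is a stabilizer. Conversely, $d$ data errors along a logical operator, placed between rounds, flip no detector.
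\end{proof}

\subsubsection{Threshold}

Let $\lambda$ be an upper bound, valid for every detector, on the sum of the probabilities of all single faults that flip it. Appendix~\ref{app:count} shows that we may take
\begin{equation}
\lambda=(151+2\kappa L)\,p .
\label{eq:lambda}
\end{equation}

\begin{theorem}\label{thm:threshold}
If $40\lambda<1$, minimum-weight matching fails with probability at most
\begin{equation}
\frac{(d^2-1)(T+1)}4\,\frac{(40\lambda)^{(d+1)/2}}{1-40\lambda}.
\label{eq:fail}
\end{equation}
In particular, the threshold is at least $1/[40(151+2\kappa L)]$.
\end{theorem}
\begin{proof}
We treat the $X$ parts. Form a graph whose vertices are the $V$ detectors of $Z$ type and two boundary vertices, top and bottom. Each effect in Lemma~\ref{lem:fault} defines an edge. A flipped result in round $t$ joins $(f,t)$ and $(f,t+1)$. A data error in round $t$ flips one detector of each stabilizer with which it anticommutes, at time $t$ or $t+1$. Thus an error of form (b) joins detectors of diagonally adjacent plaquettes. In row 1 or row $d$, it instead joins a detector to the top or bottom vertex. An error of form (c) at $[r,j]$ joins detectors of $[r,j-1]$ and $[r,j+1]$. Exactly the edges at the top vertex anticommute with the logical $Z$ on row 1.

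Let $E$ be the set of edges produced an odd number of times by the faults. The decoder chooses a smallest edge set $M$ that flips the same detectors. If it fails, the symmetric difference $E\triangle M$ has even degree at every detector and odd degree at the top vertex. It then contains a simple path $\gamma$ from top to bottom. This path has at least $d$ edges, because the index $r$ must go from 0 to $d$ and changes by at most one along an edge.

The set $M\triangle\gamma$ also flips the same detectors. By the minimality of $M$, at least half of the edges of $\gamma$ lie in $E$. Let their number be $\ell\ge(d+1)/2$, and list them along $\gamma$ as $y_1y_1',\ldots,y_\ell y_\ell'$. They come from faults at $\ell$ distinct locations. All their endpoints are detectors, except possibly $y_1$ and $y_\ell'$.

We now bound the separations between these edges. On the points $(r,j,t)\in\mathbb Z^3$ with $r+j$ odd, let $\rho$ be the graph distance for the moves
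\[
(\Delta r,\Delta j)\in\{(0,0),(\pm1,\pm1),(0,\pm2)\},\qquad|\Delta t|\le1 .
\]
Every edge between detectors has $\rho=1$. At most $\ell$ edges of $\gamma$ are outside $E$, so
\begin{equation}
\sum_{i=1}^{\ell-1}\rho(y_i',y_{i+1})\le\ell .
\label{eq:sep}
\end{equation}
The spatial moves form a triangular lattice. A ball of radius $k$ therefore has $(3k^2+3k+1)(2k+1)$ points, and $18k^2+2$ points lie at distance exactly $k\ge1$. Consequently,
\begin{equation}
\sum_y10^{-\rho(y',y)}\le1+18\cdot\frac{110}{729}+\frac29<4 .
\label{eq:green}
\end{equation}

By independence, the probability of a given list of faults at distinct locations is the product of their probabilities. Bound the indicator of Eq.~\eqref{eq:sep} by $10^{\ell}\prod_i10^{-\rho(y_i',y_{i+1})}$, and sum over all lists. The choice of $y_1'$ and of the first fault contributes at most $V\lambda$. Each later starting point contributes at most 4 by Eq.~\eqref{eq:green}, and the fault at that point contributes at most $\lambda$. Hence a list of length $\ell$ occurs with probability at most
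\[
10^\ell\,V\lambda\,(4\lambda)^{\ell-1}=\frac V4(40\lambda)^\ell .
\]
The $Z$ parts are treated in the same way, with rows and columns exchanged. The two graphs have $(d^2-1)(T+1)$ detectors in total. Summing over $\ell\ge(d+1)/2$ gives Eq.~\eqref{eq:fail}.
\end{proof}

For $n=1$, the threshold exceeds $10^{-4}$ for all three codes and every bias. This is a worst-case bound, and it is not an estimate of the actual threshold.

The density enters Eq.~\eqref{eq:lambda} only through $L$. Denser packing adds waiting time and no gates, and the waiting errors are the biased ones. For the XZZX code, $\kappa$ falls from $8/3$ to 2 as $\eta$ goes from $1/2$ to $\infty$, so the bound improves with the bias. For the ordinary surface code, $\kappa$ rises from $8/3$ to 4. The decoder used here ignores correlations between the two stabilizer types, so it does not exploit the bias in the tailored surface code.

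\subsubsection{Number of qubits}

Table~\ref{tab:compare} compares the circuits with earlier designs. Our entries are exact. They equal $dW$ plus $(d-1)/2$ times the number of even sites in $[x_1,x_d+4]$. The gain is already visible at small sizes. For $d=5$ and $n=7$, the circuit uses five lines of nine sites and eight bridges. These 53 qubits are fewer than the 61 used for distance 3 in Ref.~\cite{kkk}.

\begin{table}[ht]
\caption{Qubit numbers on the heavy-hexagon structure. The counts for the two folded codes use the formulas given in Ref.~\cite{kimkwon}.}
\label{tab:compare}
\begin{tabular}{l|c|c|c}
\hline
design & $N/d^2$ for large $d$ & $N$ at $d=7$ & $N$ at $d=25$\\ \hline
flag circuits \cite{kkk} & 10 & & \\
folded surface code \cite{benito,vezvaee} & 5 & 229 & 3073\\
folded rotated code, one distance halved \cite{kimkwon} & $5/2$ & 127 & 1585\\
layout of the heavy-hexagon code \cite{chamberland,zen} & $5/2$ & 115 & 1537\\ \hline
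$n=1$, 12 layers & $5/2$ & 146 & 1649\\
$n=2$, 22 layers & $15/8$ & 112 & 1277\\
$n=3$, 27 layers & $5/3$ & 109 & 1141\\
$n=5$, 43 layers & $3/2$ & 102 & 1054\\
$n=7$, 59 layers & $10/7$ & 102 & 992\\ \hline
\end{tabular}
\end{table}

The coefficient in Theorem~\ref{thm:main} stays above $5/4$ because the bridges store no data. Appendix~\ref{app:dense} removes this restriction and proves the following.

\begin{theorem}\label{thm:dense}
For every $0<\epsilon\le1$, each of the three codes has a heavy-hexagon measurement circuit with at most $(1+\epsilon)d^2+O(d)$ qubits and $O(1/\epsilon)$ layers per round. Its circuit distance is $d$ and its threshold is $\Omega(\epsilon)$. The implied constants do not depend on $d$, $\epsilon$ or $\eta$.
\end{theorem}

The limiting coefficient cannot be lowered for these codes, since they contain $d^2$ qubits. The order of the depth is also optimal among circuits that, like ours, leave at least $d^2$ qubits unmeasured in every layer. Such a circuit obtains at most $N-d^2$ bits per layer, and a round must determine $d^2-1$ independent syndrome bits. Thus
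\begin{equation}
L\ge\frac{d^2-1}{N-d^2},
\end{equation}
and the right-hand side tends to $1/\epsilon$ when $N=(1+\epsilon)d^2+O(d)$ and $d\to\infty$.

\section{Conclusion}

In this work, we designed measurement circuits in which the data qubits slide along the lines of the heavy-hexagon structure. First, we showed that a displacement of four sites brings every stabilizer to a bridge, however densely the lines are filled. Second, we measured the two stabilizer types with different gadgets, so that no correlated error shortens a logical operator. The tailored surface code and XZZX code then keep their full distance and have a threshold with $\frac54(1+\frac1n)d^2+O(d)$ qubits. Storing data on the bridges brings the coefficient arbitrarily close to 1, compared with 10 in Ref.~\cite{kkk} and $2.5$ in the smallest later designs.

The saving has a cost in time. The circuits measure and reset qubits in many layers, and these operations are slow on present transmon devices. They also assume a reset whose error is independent of the preceding readout error, which excludes a reset made only by feedback on that readout. Our threshold bounds are well below the values simulated for earlier circuits. Finding the actual thresholds, and the best $n$ for a given device, requires simulation and is left for future work.

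\section*{Data availability}
No numerical data were generated. The entries of Table~\ref{tab:compare} follow from the formulas in the text and in the cited works.

\appendix

\section{Error locations that affect one detector}\label{app:count}

Fix a detector $(f,t)$. A fault on a wire holding data flips it only if the qubit belongs to $f$ and the fault lies between the two interactions of that qubit with the gadgets of $f$ in rounds $t-1$ and $t$. Each qubit has at most $2L$ such gaps. Their total contribution is at most $2\kappa Lp$.

Every other fault that flips the detector lies in round $t-1$ or $t$. It belongs to the gadget of $f$ or to one of the eight neighboring gadgets. In a neighboring gadget, it must produce a data error that anticommutes with $f$. Table~\ref{tab:count} counts the locations for which Table~\ref{tab:fault} allows this.

\begin{table}[ht]
\caption{Upper bounds on the locations in one round that can affect a detector, excluding gaps on wires that hold data. The last two columns are per gadget, except in the totals.}
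\label{tab:count}
\begin{tabular}{c|l|c|c|l}
\hline
type of $f$ & gadget & number & gates & other locations\\ \hline
$Z$ & that of $f$ & 1 & 8 & 17 (8 on $v,v'$; 9 on $b$)\\
 & $Z$, sharing one qubit & 4 & 2 & 2 (on $v$)\\
 & $X$, sharing a pair in a row & 2 & 3 & 2 (on $v$)\\
 & $X$, sharing a pair in a column & 2 & 4 & 7 (2 on $v,v'$; 5 on $b$)\\
 & total & & 30 & 43\\ \hline
$X$ & that of $f$ & 1 & 6 & 13 (6 per row; 1 on $b$)\\
 & $X$, sharing one qubit & 4 & 1 & 2 (on $o$ or $e$)\\
 & $Z$, sharing a pair & 4 & 6 & 9 (2 per shared qubit; 5 on $b$)\\
 & total & & 34 & 57\\ \hline
\end{tabular}
\end{table}

The boundary gadgets obey the same bounds. A weight-two gadget has a subset of the relevant locations. A plaquette without a stabilizer contributes one gate and two other locations per shared qubit. If it is in an $X$ position, it has only one column, so it cannot share a pair in a row.

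Whether a two-qubit Pauli error flips a given detector is a linear function of that error. Hence either 0 or 8 of the 15 errors do so, and a gate contributes at most $8p/15$. Every other location contributes at most $p$. The two rounds together contribute at most
\[
2\left(34\cdot\frac8{15}+57\right)p<151p .
\]
Adding the wires that hold data proves Eq.~\eqref{eq:lambda}.

\section{Measurement circuit with data qubits on the bridges}\label{app:dense}

Here we prove Theorem~\ref{thm:dense}. A \emph{move} teleports a qubit to an adjacent empty site, using Eq.~\eqref{eq:in} with $s=0$. It takes three layers, and any fault in it is a Pauli error on the moved qubit alone.

We use Wilson's theorem on sliding puzzles \cite{wilson}. Let $G$ be a finite simple 2-connected graph that is not a cycle and has more than seven vertices. Place a token on every vertex but one. Then every even permutation of the tokens is realized by a sequence of moves that returns the empty vertex to its place. Since the alternating group is 2-transitive, any two chosen tokens can be made adjacent.

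\emph{Layout.} The \emph{cell} $(r,c)$ consists of the sites $4c,\ldots,4c+3$ of line $r$ and the unique bridge that joins one of them to line $r+1$. These five-qubit cells partition the structure. Let $m$ be the least positive integer with $2/(5m-2)\le\epsilon$, so that $m=O(1/\epsilon)$. Divide each line into segments of $m$ cells, and leave the first two line sites of each segment empty. Fill the other sites, cell by cell, with the qubits of code row $r$ in the order of their columns, stopping at the cell that contains column $d$. Each row then occupies at most
\[
d+2\left\lceil\frac d{5m-2}\right\rceil+4\le(1+\epsilon)d+6
\]
sites. A column has the same cell index $c$ in all rows, and the indices of adjacent columns differ by at most one. Assign each stabilizer to the initial cell of one of its qubits. A cell receives at most 20 stabilizers.

\emph{Stages.} A round has $m$ stages. In stage $i$, the two vacancies of each segment occupy the first two line sites of its $i$th cell, and the stabilizers assigned to that cell are measured. Eight moves advance the vacancies to the next cell. A shorter last segment waits once its cells are finished. After the last stage, these advances are undone in $O(m)$ layers. The advances displace each data qubit by at most two sites. Thus the qubits of every stabilizer remain within a fixed distance $R$ of its assigned cell.

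\emph{Windows.} Around each cell, choose a 2-connected union of at least two hexagons that contains all sites within distance $R$. We call it the window of the cell. By periodicity, the windows can be chosen with bounded size. Including them in the device adds $O(d)$ boundary qubits. For a sufficiently large constant $k$, distinct cells with the same $(r\bmod k,\,c\bmod k)$ have disjoint windows. Within a stage, we treat these $k^2$ classes one after another, and the active cells of a class in parallel.

\emph{Measurement.} To measure a stabilizer, prepare an ancilla on one vacancy of its cell, and use the other vacancy as the empty vertex of the window. Any further empty sites in the window count as tokens whose moves need no operation. For each qubit of the stabilizer, make it adjacent to the ancilla by Wilson's theorem, apply the CNOT, and undo the moves. Then measure the ancilla. This takes a bounded number of operations, because the window is bounded. For a $Z$ stabilizer, the ancilla starts in $\ket0$, is the target, and meets the qubits column by column. For an $X$ stabilizer, it starts in $\ket+$, is the control, and meets them row by row. Each stage has bounded depth, so $L=O(m)$. The tailored and XZZX versions are obtained with the operators $C_Q$ as before.

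\emph{Faults.} Simultaneous measurements use disjoint windows, so the round is again a sequence of gadgets. A faulty move affects only one data qubit or one ancilla. The argument for the $Z$ gadget in Lemma~\ref{lem:fault} therefore applies to the $Z$ stabilizers. With $X$ and $Z$ exchanged, and rows and columns exchanged, it applies to the $X$ stabilizers. Hence the conclusion of Lemma~\ref{lem:fault} holds, and the proof of Theorem~\ref{thm:main} gives circuit distance $d$.

A detector is affected by $O(L)$ locations on its own data qubits, including their moves, and by $O(1)$ other locations in nine gadgets of each of two rounds. Thus $\lambda=O(mp)$. The proof of Theorem~\ref{thm:threshold} uses only Lemma~\ref{lem:fault} and the bound $\lambda$. It therefore gives Eq.~\eqref{eq:fail} and a threshold $\Omega(1/m)=\Omega(\epsilon)$. \qed

\end{document}
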